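\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\X{\mathbb X}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\Tex{T_{\rm ex}}
\DeclareMathOperator{\capp}{Cap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Extinction times in metric measure spaces]{\bf The extinction time for the total variation flow and the singular $p$-Laplacian flow in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which nonnegative initial data are extinguished in finite time by the total variation flow, and by the $p$-Laplacian flow with $1<p<2$, in doubling metric measure spaces supporting a Poincar\'e inequality. Up to constants, the extinction time is a Morrey norm of the datum for $p=1$ and a power of a capacitary norm for $p>1$. For $p>1$ we also prove a pointwise bound by a linear potential of the datum and, on compact spaces, characterise the measures which are initial values of nonnegative solutions. The results are new already in the Euclidean setting.
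\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The total variation flow, which entered image processing through the model of Rudin, Osher and Fatemi \cite{ROF}, is the case $p=1$ of the singular equation
\begin{equation}\label{eq:intro}
u_t=\dv\big(|Du|^{p-2}Du\big),\qquad u(0)=f,\qquad 1\le p<2.
\end{equation}
Diffusion in \eqref{eq:intro} is so strong at small gradients that a solution may reach its final state at a finite time $\Tex(f)$, called the extinction time. The first question about the asymptotic behaviour is for which data this happens, and how long it takes.

In $\R^N$ there are two kinds of partial answers. Upper bounds for $\Tex(f)$ come from comparison with radial solutions or from Sobolev inequalities. For $p=1$ they cover bounded data on bounded domains \cite{ACDM} and data in $L^N$ (see \cite{GK}). For $1<p<\frac{2N}{N+1}$ they cover $L^s$ with $s=N(2-p)/p$ (see \cite[Chapter VII]{DiB}) and the Marcinkiewicz space $L^{s,\infty}$ (see \cite{Vaz}). Lower bounds involve the mass of $f$ on balls \cite{DH,BIV} or, for $p=1$, Meyer's $G$-norm \cite{Meyer,BBCN}. In general the two kinds of bounds do not match; a notable exception is the total variation flow on the line \cite{BF,BBCN}.

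In metric measure spaces, G\'orny and Maz\'on developed the theory of the Cauchy problem for \eqref{eq:intro} in \cite{GM1}, and of the Neumann and Dirichlet problems for the total variation flow in \cite{GM2}. Using \cite{BuBu}, they proved in \cite{GM2} that $L^2$ data have a finite extinction time, provided that the total variation controls the $L^2$ norm. In a Euclidean domain this hypothesis holds only if $N\le2$.

The aim of this paper is to give a necessary and sufficient condition, in every doubling space with a Poincar\'e inequality. For the total variation flow and $f\ge0$ we prove (Theorem \ref{thm:tv}) that
\begin{equation}\label{eq:main1}
\Tex(f)\simeq\sup_{x,\,r}\ r\fint_{B(x,r)}f\,d\nu .
\end{equation}
This holds for the Dirichlet and Cauchy problems, and also for the Neumann problem after adding to the left-hand side a multiple of the mean of $f$. For instance, the function $(x_1^2+x_2^2)^{-1/2}$ in $\R^N$, $N\ge2$, has a finite extinction time, although it is not locally in $L^2$. The sign condition matters. For $f\ge0$ in a Euclidean domain, the right-hand side of \eqref{eq:main1} is equivalent to the $G$-norm \cite{MZ}, whereas for sign-changing data we show that the $G$-norm does not control the extinction time (Theorem \ref{thm:signed}).

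For $1<p<2$ the answer is expressed through the linear potential of order $p$,
$$If(x)=\int_0^\infty r^{p-1}\fint_{B(x,r)}f\,d\nu\,dr,$$
which in $\R^N$, $N\ge2$, is a multiple of the Riesz potential $|x|^{p-N}*f$. For the Cauchy problem with $f\ge0$ we prove (Theorems \ref{thm:potential} and \ref{thm:p}) that
\begin{equation}\label{eq:main2}
u(t,x)^{p-1}\le\frac Ct\,If(x),\qquad\qquad
\Tex(f)\simeq\sup_E\bigg(\frac{\int_Ef\,d\nu}{\capp(E)}\bigg)^{2-p},
\end{equation}
where $\capp$ is the capacity associated with $I$ and the exponent $\frac1{2-p}$. There are corresponding statements for the Neumann problem. The same capacity decides how rough an initial datum may be: on a compact space, a finite nonnegative measure is the initial value of a nonnegative solution if and only if it vanishes on the sets of zero capacity (Theorem \ref{thm:trace}).

As far as we know, these results are new in Euclidean spaces. There, solvability for arbitrary measures \cite{DH} and parabolic potential estimates \cite{LSS} are known for $p>\frac{2N}{N+1}$, while extinction in the Cauchy problem occurs only below this exponent. The closest earlier result is Pierre's theorem \cite{Pierre} on measure data for the fast diffusion equation $u_t=\Delta u^m$, which is the model for Theorems \ref{thm:potential} and \ref{thm:trace}. For that equation one can invert the Laplacian and see that the Newtonian potential of $u$ decreases in time. No such identity is available for \eqref{eq:intro}. Our replacement is Proposition \ref{prop:mass}, which says that the flow cannot gather mass: at all times, the average of $u$ on a ball is bounded by a sum of averages of $f$ on larger concentric balls. Its proof borrows from Kilpel\"ainen and Mal\'y \cite{KM} the idea of raising the level while shrinking the ball; the quantity that we iterate is the energy dissipated during the whole evolution. The capacitary condition in \eqref{eq:main2} is the one which governs the Lane--Emden equation $-\Delta_pv=v+f$ in the work of Phuc and Verbitsky \cite{PV}.

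The paper is arranged as follows. Section \ref{sec:prel} fixes the setting and collects the facts we need about the flows and about potentials. Section \ref{sec:mass} contains the estimate of the local mass, valid for $1\le p<2$. The total variation flow is treated in Section \ref{sec:tv}, and the case $p>1$ in Section \ref{sec:p}.

\section{Preliminaries}\label{sec:prel}

\subsection{Sobolev and BV spaces}

Throughout, $1\le p<2$, and $(\X,d,\nu)$ is a complete metric space with more than one point, equipped with a doubling measure and supporting a weak $(1,p)$-Poincar\'e inequality. We refer to \cite{BB,HK,Miranda} for these notions and for the facts listed in this subsection. Bounded closed subsets of $\X$ are compact, and $\nu(\X)=\infty$ if $\X$ is unbounded. We set
$$R=2\,{\rm diam}(\X)\in(0,\infty].$$
The letters $C,c$ denote positive constants which depend only on $p$ and on the doubling and Poincar\'e constants (and on the domain, in the Dirichlet problem).

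For $p>1$, let $|\nabla v|$ be the minimal $p$-weak upper gradient of $v$ and $\E(v,A)=\int_A|\nabla v|^p\,d\nu$. For $p=1$, let $\E(v,A)=|Dv|_\nu(A)$ be the total variation measure and $\Per(E,A)=\E(\chi_E,A)$; in this case the expression $|\nabla v|^{p-1}$ means $1$. For a Lipschitz cutoff $\eta$, $|\nabla\eta|$ is its local Lipschitz constant. We use the truncations
$$T_{b,c}(s)=\min\{(s-b)^+,\,c-b\},\qquad 0\le b<c .$$
For $p=1$, the coarea formula gives $\E(T_{b,c}v,A)=\int_b^c\Per(\{v>s\},A)\,ds$.

There are $\kappa>1$ and $\sigma\ge1$ such that every ball $B$ of radius $r$ satisfies the Sobolev--Poincar\'e inequality
\begin{equation}\label{eq:SP}
\bigg(\fint_B|v-v_B|^{\kappa p}\,d\nu\bigg)^{1/\kappa}\le Cr^p\,\frac{\E(v,\sigma B)}{\nu(B)} .
\end{equation}
Put $\beta=\frac1p(1-\frac1\kappa)$. If $v\ge0$ and $\nu(\{v>0\}\cap B)\le\theta\nu(B)$ with $\theta\le\frac12$, then $v_B\le2\fint_B|v-v_B|\,d\nu$, so \eqref{eq:SP} and H\"older's inequality give
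\begin{equation}\label{eq:small}
\int_Bv^p\,d\nu\le C\theta^{\beta p}\,r^p\,\E(v,\sigma B).
\end{equation}
We also use the $5r$-covering lemma, the Lebesgue differentiation theorem, the maximal theorem for the uncentred maximal operator $M$, and the Rellich theorem: if $\X$ is compact, a uniformly bounded sequence with bounded energy is precompact in $L^1$.

It is convenient to work with a discrete set of radii. If $R<\infty$, let $J=\{0,1,2,\dots\}$ and $r_j=(2\sigma)^{-j}R$. If $R=\infty$, let $J=\mathbb Z$ and $r_j=(2\sigma)^{-j}$. Indices $i,j$ of radii always belong to $J$. Once a point $x$ is fixed, we write
$$B_j=B(x,r_j),\qquad A_jf=A_jf(x)=\fint_{B_j}f\,d\nu .$$
Note that $B_0=\X$ if $R<\infty$. In that case $\langle f\rangle$ denotes the mean of $f$ over $\X$. If $R=\infty$, we agree that $\langle f\rangle=0$, $1/R=0$ and $\infty\cdot0=0$.

\subsection{The gradient flows}

We consider the gradient flow in $L^2(\X,\nu)$ of one of the following functionals.
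\begin{itemize}
\item[(C)] {\it Cauchy problem:} $\X$ is unbounded and $\F(v)=\frac1p\E(v,\X)$.
\item[(N)] {\it Neumann problem:} $\X$ is bounded and $\F(v)=\frac1p\E(v,\X)$.
\item[(D)] {\it Dirichlet problem:} $p=1$, $\X=\overline\Omega$ and
$$\F(v)=|Dv|_\nu(\Omega)+\int_{\partial\Omega}|T_\Omega v|\,d|D\chi_\Omega|_\nu .$$
\end{itemize}
In (D), $\Omega$ is a bounded domain of positive perimeter in a larger space, subject to the assumptions of \cite[Section 4]{GM2}. In particular, $\Omega$ supports a weak $(1,1)$-Poincar\'e inequality and satisfies the measure density condition, $\partial\Omega$ is Ahlfors regular of codimension one, and the trace operator $T_\Omega$ is bounded from $BV(\Omega)$ to $L^1(\partial\Omega)$. Then $\overline\Omega$ satisfies our standing assumptions, and the Neumann problem of \cite[Section 3]{GM2} is (N) with $\X=\overline\Omega$ and $p=1$.

In each case $\F$ is convex, lower semicontinuous and densely defined, and $\partial\F$ is completely accretive \cite{GM1,GM2}. Hence $\F$ generates a semigroup $S(t)$ on $L^2$. The curve $u(t)=S(t)f$ is continuous on $[0,\infty)$, locally Lipschitz on $(0,\infty)$, and $-u'(t)\in\partial\F(u(t))$ for a.e.\ $t$ (see \cite{Brezis}). Moreover,
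\begin{equation}\label{eq:contr}
\|(S(t)f_1-S(t)f_2)^+\|_s\le\|(f_1-f_2)^+\|_s,\qquad 1\le s\le\infty .
\end{equation}
So $S(t)$ extends to a strongly continuous contraction semigroup on $L^1$; for (N) and $p=1$ this gives the entropy solutions of \cite{GM2}.

Let $\D$ be the class of nonzero, nonnegative, bounded functions with bounded support. For $0\le f\in L^1_{loc}$, we define $S(t)f$ as the increasing limit of $S(t)f^{(k)}$, where $f^{(k)}=\min\{f,k\}\chi_{B(x_0,k)}$. By \eqref{eq:contr}, this agrees with the previous definition if $f\in L^1$.

\begin{definition}{\rm
A {\it datum} is a function in $L^1$, or a nonnegative function in $L^1_{loc}$. Its {\it final state} is $f_\infty=\langle f\rangle$ in case (N), and $f_\infty=0$ in cases (C) and (D). Its {\it extinction time} is
$$\Tex(f)=\inf\{t\ge0:\ S(t)f=f_\infty\}\in[0,\infty].$$}
\end{definition}

The solution with datum $\lambda f$ is $\lambda u(\lambda^{p-2}t)$. Comparing it with $u$ for $\lambda\ge1$, one obtains the estimate of B\'enilan and Crandall \cite{BC}: if $f\ge0$, then
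\begin{equation}\label{eq:BC}
u(t)\le(t/s)^{\frac1{2-p}}\,u(s)\qquad\hbox{for }0<s\le t .
\end{equation}
Apart from \eqref{eq:contr} and \eqref{eq:BC}, the equation is used mainly through the next lemma.

\begin{lemma}\label{lem:test}
Let $v$ be bounded and $h\in\partial\F(v)$. Let $g$ be nondecreasing, locally Lipschitz and piecewise $C^1$, with $g(0)=0$, and let $\psi'=(g')^{1/p}$. Let $\eta:\X\to[0,1]$ be Lipschitz with bounded support, or $\eta\equiv1$. Then
\begin{equation}\label{eq:test}
\int_\X h\,\eta\,g(v)\,d\nu\ge\int_\X\eta\,d\E(\psi(v),\cdot)-\int_\X|g(v)|\,|\nabla\eta|\,|\nabla v|^{p-1}\,d\nu .
\end{equation}
If $p>1$ and $\eta$ has bounded support, the condition $g(0)=0$ may be omitted.
\end{lemma}

\begin{proof}
For small $\tau>0$ let $v_\tau=(1-\eta)v+\eta(v-\tau g(v))$. Since $h\in\partial\F(v)$, the left-hand side of \eqref{eq:test} is at least $(\F(v)-\F(v_\tau))/\tau$. If $p>1$, the Leibniz and chain rules \cite[Chapter 2]{BB} give
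$$|\nabla v_\tau|\le(1-\tau\eta g'(v))|\nabla v|+\tau|g(v)||\nabla\eta|,$$
and we let $\tau\to0$. If $p=1$, the Leibniz rule, applied to optimal Lipschitz approximations of $v$ and $v-\tau g(v)$, gives
$$|Dv_\tau|_\nu(\X)\le\int(1-\eta)\,d|Dv|_\nu+\int\eta\,d|D(v-\tau g(v))|_\nu+\tau\int|g(v)||\nabla\eta|\,d\nu .$$
By the coarea formula, $|D(v-\tau g(v))|_\nu=|Dv|_\nu-\tau|Dg(v)|_\nu$. Finally, in case (D) the boundary term does not increase, because $|v_\tau|\le|v|$.
\end{proof}

On a bounded space, bounded data are handled by the classical energy argument.

\begin{lemma}\label{lem:bounded}
If $R<\infty$ and $f\in L^\infty$, then $\Tex(f)\le CR^p\|f\|_\infty^{2-p}$.
\end{lemma}

\begin{proof}
We take norms with respect to $\nu/\nu(\X)$. Fix $s\ge2$ with $\kappa(s+p-2)\ge s$. Let $w=u-f_\infty$, which is again a solution, and put
$$g(w)=|w|^{s-2}w,\qquad\psi(w)=|w|^{\alpha-1}w,\qquad\alpha=(s+p-2)/p .$$
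In case (N), Lemma \ref{lem:test} with $\eta\equiv1$ gives $\frac d{dt}\|w\|_s^s\le-c\,\E(\psi(w),\X)/\nu(\X)$. Choose $b$ with $\psi(b)=\langle\psi(w)\rangle$. Since $\langle w\rangle=0$,
$$\|w\|_s^\alpha\le2^\alpha\|w-b\|_s^\alpha\le C\|\psi(w)-\psi(b)\|_{\kappa p}.$$
Hence \eqref{eq:SP} yields $\frac d{dt}\|w\|_s^s\le-cR^{-p}\|w\|_s^{s+p-2}$, and the claim follows by integration.

In case (D) we have $\F(w-\tau g(w))=\F(w)-\tau\F(g(w))$ for small $\tau$, so $\frac d{dt}\|w\|_s^s\le-c\,\F(g(w))$. The trace inequality applied to $v-\langle v\rangle$ shows that $|\langle v\rangle|\le C\F(v)$, and therefore $\|v\|_\kappa\le C\F(v)$. We obtain the same differential inequality.
\end{proof}

\subsection{Potentials and capacities}

For a measure $\mu\ge0$ we set
$$I\mu(x)=\int_0^Rr^{p-1}\,\frac{\mu(B(x,r))}{\nu(B(x,r))}\,dr,$$
and we identify a function $f$ with the measure $f\nu$. By the doubling property,
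\begin{equation}\label{eq:I}
If\simeq\sum_jr_j^pA_jf,\qquad\int h\,I\mu\,d\nu\simeq\int Ih\,d\mu\qquad(f,h\ge0).
\end{equation}
For $p>1$ we use the conjugate exponents $q=\frac1{p-1}$ and $q'=\frac1{2-p}$, and the capacity
$$\capp(E)=\inf\bigg\{\int_\X h^{q'}\,d\nu:\ h\ge0,\ Ih\ge1\hbox{ on }E\bigg\}.$$
In $\R^N$, $N\ge2$, this is a multiple of the Riesz capacity of order $p$ and exponent $\frac1{2-p}$.

\begin{definition}{\rm
For $p=1$, we denote by $[f]_1$ the {\it Morrey norm}
$$[f]_1=\sup_{x\in\X,\ 0<r<R}\ r\fint_{B(x,r)}|f|\,d\nu\simeq\sup_{x,\,j}\ r_jA_j|f|(x).$$
For $p>1$, we denote by $[f]_p$ the least constant $L$ such that $\int_E|f|\,d\nu\le L\capp(E)$ for all Borel sets $E$ of finite capacity, and we set $[f]_p=\infty$ if there is no such constant.}
\end{definition}

The next two lemmas are known in $\R^N$. The first is due to Maz'ya and Verbitsky \cite{MV}, and the second is a form of the Muckenhoupt--Wheeden inequality \cite{MW,Perez}. We include short proofs in our setting.

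\begin{lemma}\label{lem:MV}
Let $p>1$, $f\in\D$ and $[f]_p^{2-p}\le\Theta<\infty$. Then
$$\int_\X(If)^q\,d\nu\le C\Theta^q\|f\|_1,\qquad R^p\langle f\rangle^{2-p}\le C\Theta,\qquad I[(If)^q]\le C\Theta^q\,If .$$
\end{lemma}

\begin{proof}
Let $0\le f_1\le f$, and let $h\ge0$ with $\|h\|_{q'}=1$. Since $\capp(\{Ih>s\})\le s^{-q'}$,
$$\int f_1\,Ih\,d\nu\le\int_0^\infty\min\{\|f_1\|_1,(\Theta/s)^{q'}\}\,ds=C\Theta\|f_1\|_1^{1/q}.$$
By \eqref{eq:I} and duality,
\begin{equation}\label{eq:testing}
\int(If_1)^q\,d\nu\le C\Theta^q\|f_1\|_1 ,
\end{equation}
which contains the first claim. Fix $x$ and put $a_j=r_j^pA_jf$ and $s_j=\sum_{i\le j}a_i$. On $B_{j+1}$ we have
$$I(f\chi_{B_j})\ge c\,a_j,\qquad I(f\chi_{\X\setminus B_j})\le Cs_j .$$
The first inequality and \eqref{eq:testing} give $a_j^{q-1}\le C\Theta^qr_j^{-p}$. For $j=0$ this is the second claim, and summing a geometric series we get $s_j^{q-1}\le C\Theta^qr_j^{-p}$. The second inequality and \eqref{eq:testing} give
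$$A_{j+1}[(If)^q]\le C\Theta^qA_jf+Cs_j^q .$$
If $R<\infty$, we also have $A_0[(If)^q]\le C\Theta^qA_0f$. We multiply by $r_j^p$ and sum over $j$. It remains to note that $s_j^q\le q\sum_{i\le j}a_is_i^{q-1}$, whence
\[\sum_jr_j^ps_j^q\le C\sum_ir_i^pa_is_i^{q-1}\le C\Theta^q\sum_ia_i\le C\Theta^qIf(x).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:MW}
Let $p>1$ and let $\mu\ge0$ be a finite measure concentrated on a bounded Borel set $G$. Suppose that $W\in L^q$ and that $r^p\mu(B)/\nu(B)\le W$ a.e.\ in $B$, for every ball $B$ with centre in $G$ and radius $r\le5R$. Then
$$\int Ih\,d\mu\le C\|W\|_q\|h\|_{q'}\qquad\hbox{for all }0\le h\in L^{q'} .$$
\end{lemma}

\begin{proof}
For $\lambda>0$ and $y\in G$, let $\rho_\lambda(y)$ be the largest $r_j$ with $A_jh(y)>\lambda$, and $\rho_\lambda(y)=0$ if there is none. The function $\rho_\lambda$ is bounded on $G$, because $h\in L^{q'}$. By \eqref{eq:I},
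$$Ih(y)\le C\int_0^\infty\sum_{j:\,A_jh(y)>\lambda}r_j^p\,d\lambda\le C\int_0^\infty\rho_\lambda(y)^p\,d\lambda .$$
The covering lemma provides disjoint balls $B^k=B(y_k,\rho_k)$, with $y_k\in G$ and $\rho_k=\rho_\lambda(y_k)$, such that every $y\in G$ with $\rho_\lambda(y)>0$ lies in some $5B^k$ with $\rho_\lambda(y)\le2\rho_k$. Since $B^k\subset\{Mh>\lambda\}$,
$$\int\rho_\lambda^p\,d\mu\le C\sum_k\rho_k^p\,\mu(5B^k)\le C\int_{\{Mh>\lambda\}}W\,d\nu .$$
Thus $\int Ih\,d\mu\le C\int W\,Mh\,d\nu$, and we conclude by the maximal theorem.
\end{proof}

\section{Estimates for the Local Mass}\label{sec:mass}

The quantity $|\nabla u|^{p-1}$ is the size of the flux. The following lemma shows that if the superlevel sets occupy a small portion of a ball, then the flux they carry is small compared with the energy per unit of height. There is no additive error, so the lemma can be used on an infinite time interval. In its statement, $(Y,m)$ is either $(0,\infty)$ with the Lebesgue measure, or a single point of mass one.

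\begin{lemma}\label{lem:flux}
Let $u:Y\to L^2$ be continuous, with $u(s)\ge0$ of finite energy for all $s$. Let $B$ be a ball of radius $r$, and let $a\ge0$, $D,\delta,\gamma>0$ and $0<\theta\le\frac12$. Assume that
\begin{align}
&\int_Y\E(T_{b,c}u(s),\sigma B)\,dm(s)\le D\,(c-b)&&\hbox{for all }a\le b<c,\label{eq:H1}\\
&\nu(\{u(s)>a+2^k\delta\}\cap B)\le\theta\,2^{-\gamma k}\,\nu(B)&&\hbox{for all }s\in Y,\ k\ge0 .\label{eq:H2}
\end{align}
Then
$$\int_Y\int_{B\cap\{u(s)>a+2\delta\}}|\nabla u(s)|^{p-1}\,d\nu\,dm(s)\le C_\gamma\,\theta^\beta\,r\,D .$$
\end{lemma}

\begin{proof}
The energy on open sets is lower semicontinuous in $L^2$, which ensures measurability in $s$. Put $b_k=a+2^k\delta$. We apply \eqref{eq:small} to $T_{b_k,b_{k+1}}u(s)$, using \eqref{eq:H2}, and integrate in $s$, using \eqref{eq:H1}. This gives
$$(m\otimes\nu)\big(\{u>b_{k+1}\}\cap(Y\times B)\big)\le C(\theta2^{-\gamma k})^{\beta p}\,r^p\,D\,(2^k\delta)^{1-p}.$$
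By H\"older's inequality and \eqref{eq:H1}, the integral of $|\nabla u|^{p-1}$ over the part of $Y\times B$ where $b_{k+1}<u\le b_{k+2}$ is at most
$$(2^{k+1}\delta D)^{\frac{p-1}p}\Big(C(\theta2^{-\gamma k})^{\beta p}r^pD(2^k\delta)^{1-p}\Big)^{\frac1p}\le C(\theta2^{-\gamma k})^\beta rD .$$
This is valid also for $p=1$. Now sum over $k\ge0$.
\end{proof}

\begin{proposition}\label{prop:mass}
Let $f\in\D$ and $u(t)=S(t)f$. Given $x\in\X$ and $j\in J$, put $F_j=\sum_{i\le j}A_if(x)$. Then
\begin{equation}\label{eq:mass}
\sup_{t>0}\ \fint_{B_j}u(t)\,d\nu\le CF_j,
\end{equation}
and, whenever $CF_j\le b<c$,
\begin{equation}\label{eq:diss}
\int_0^\infty\E(T_{b,c}u(t),B_j)\,dt\le CF_j\,\nu(B_j)\,(c-b).
\end{equation}
\end{proposition}

\begin{proof}
Let $g=T_{b,c}/(c-b)$ and $G(s)=\int_0^sg$, so that $0\le g\le\chi_{(b,\infty)}$ and $0\le G(s)\le s$ for $s\ge0$. We apply Lemma \ref{lem:test} and integrate in time, to obtain
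\begin{multline}\label{eq:kato}
\int\eta\,G(u(t))\,d\nu+\frac1{c-b}\int_0^t\!\!\int\eta\,d\E(T_{b,c}u(s),\cdot)\,ds\\
\le\int\eta f\,d\nu+\int_0^t\!\!\int_{\{u>b\}}|\nabla\eta||\nabla u|^{p-1}\,d\nu\,ds .
\end{multline}
Note that $G(s)\to(s-b)^+$ as $c\downarrow b$.

Choose $i_0\le j$ such that $B_{i_0}$ contains the support of $f$. For $i\ge i_0$ we construct levels $a_i\ge0$ and numbers $D_i>0$ such that, for all $t>0$ and $a_i\le b<c$,
\begin{equation}\label{eq:ind}
\int_{B_i}(u(t)-a_i)^+\,d\nu\le D_i,\qquad\int_0^\infty\E(T_{b,c}u(s),B_i)\,ds\le D_i\,(c-b).
\end{equation}
By \eqref{eq:kato} with $\eta\equiv1$, we may take $a_{i_0}=0$ and $D_{i_0}=\|f\|_1$.

Suppose that \eqref{eq:ind} holds for $i$. Let $B=2B_{i+1}$, so that $\sigma B=B_i$. With $\theta\le\frac12$ to be chosen, put
$$\delta=\frac{D_i}{\theta\,\nu(B)},\qquad a_{i+1}=a_i+2\delta .$$
By Chebyshev's inequality, the assumptions of Lemma \ref{lem:flux} hold with $a=a_i$, $D=D_i$ and $\gamma=1$. Take $\eta$ supported in $B$, with $\eta=1$ on $B_{i+1}$ and $|\nabla\eta|\le2/r_{i+1}$. For $b\ge a_{i+1}$, the right-hand side of \eqref{eq:kato} is then bounded by
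$$D_{i+1}:=\int_{B_i}f\,d\nu+C\theta^\beta D_i .$$
Hence \eqref{eq:ind} holds for $i+1$.

Let $d_i=D_i/\nu(B_i)$. By doubling, we can fix $\theta$, depending only on the structural constants, so small that
\begin{equation}\label{eq:rec}
d_{i+1}\le CA_if+\tfrac12d_i .
\end{equation}
As $d_{i_0}=A_{i_0}f$, we get $\sum_{i_0\le i\le j}d_i\le CF_j$. Since $a_{i+1}-a_i\le Cd_i$, it follows that $a_j+d_j\le CF_j$. Both claims now follow from \eqref{eq:ind} with $i=j$.
\end{proof}

\begin{corollary}\label{cor:mass}
Let $f\in\D$ and $t>0$. Then $I(S(t)f)\le C\,If$ everywhere in $\X$. If $p=1$, then also $[S(t)f]_1\le C[f]_1$.
\end{corollary}

\begin{proof}
We have $\sum_jr_j^pF_j\le C\sum_ir_i^pA_if$. If $p=1$, we also have $F_j\le C[f]_1/r_j$. Now apply \eqref{eq:mass}.
\end{proof}

\section{The Extinction Time for the Total Variation Flow}\label{sec:tv}

In this section $p=1$.

\subsection{The Neumann, Dirichlet and Cauchy problems}

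We first show that, up to an additive constant, the flow halves the Morrey norm in a time proportional to that norm. The covering argument in the proof is the usual one for the boxing inequality (see \cite{MZ,KKST}).

\begin{proposition}\label{prop:half}
There is a constant $C_*$ with the following property. If $f\ge0$ and $[f]_1\le L$, where $0<L<\infty$, then
$$\big[\big(S(C_*L)f-C_*L/R\big)^+\big]_1\le L/2 .$$
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $f\in\D$. By Corollary \ref{cor:mass}, $[u(t)]_1\le CL$ for all $t$. Fix $x$ and $j$, and let $b_j=KL/r_j$, where $K$ is a large structural constant. Then \eqref{eq:diss} gives
\begin{equation}\label{eq:per}
\int_0^\infty\fint_{b_j}^{2b_j}\Per(\{u(t)>b\},B_j)\,db\,dt\le CL\,\frac{\nu(B_j)}{r_j}.
\end{equation}
Let $E=\{u(t)>b\}$, where $b\ge b_j$. If $K$ is large enough, Chebyshev's inequality shows that $E$ occupies at most half of any ball of radius $r_{j+1}$. Let $y\in B_{j+1}$ be a density point of $E$. Halving the radius repeatedly, we find $\rho\le r_{j+1}$ such that the proportion of $E$ in $B(y,\rho)$ lies in $[c,\frac12]$. Then \eqref{eq:small}, applied to $\chi_E$, and the bound on $[u(t)]_1$ yield
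$$\int_{B(y,5\sigma\rho)}u(t)\,d\nu\le CL\,\frac{\nu(B(y,\rho))}\rho\le CL\Per(E,B(y,\sigma\rho)).$$
The balls $B(y,\sigma\rho)$ lie in $B_j$, so the covering lemma gives
$$\int_{E\cap B_{j+1}}u(t)\,d\nu\le CL\Per(E,B_j).$$
We average over $b\in(b_j,2b_j)$ and use \eqref{eq:per}, to get
$$\int_0^\infty A_{j+1}\big[(u(t)-2b_j)^+\big]\,dt\le CL^2/r_j .$$
By \eqref{eq:BC}, $u(t)\le2u(s)$ for $s\in[t/2,t]$. Therefore
\begin{equation}\label{eq:decay}
A_{j+1}\big[(u(t)-4KL/r_j)^+\big](x)\le\frac{CL^2}{t\,r_j}\qquad\hbox{for all }x,\ j\hbox{ and }t>0 .
\end{equation}

Let $w=(u(t)-4KL/R)^+$ and fix an integer $n\ge1$. If $i-n\in J$, then \eqref{eq:decay} with $j=i-n$ and the doubling property give
$$r_iA_iw\le r_iA_iu(t)\le4K(2\sigma)^{-n}L+C_nL^2/t .$$
Otherwise $R<\infty$ and $i<n$. In this case we cover $\X$ by a bounded number of balls of radius $r_1$ and use \eqref{eq:decay} with $j=0$. This gives $\langle w\rangle\le CL^2/(tR)$, and so $r_iA_iw\le C_nL^2/t$. Choosing first $n$ and then $t/L$ large, we obtain $[w]_1\le L/2$.
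\end{proof}

\begin{theorem}\label{thm:tv}
Consider the total variation flow in any of the cases {\rm (N)}, {\rm (D)}, {\rm (C)}. Every datum $f$ satisfies $\Tex(f)\le C[f]_1$. If $f\ge0$, then
$$c\,[f]_1\le\Tex(f)+Rf_\infty\le C\,[f]_1 .$$
In particular, a nonnegative datum has a finite extinction time if and only if its Morrey norm is finite.
\end{theorem}

\begin{proof}
Let $0<L=[f]_1<\infty$, and take any $f_0\in\D$ with $f_0\le|f|$. Define
$$t_n=C_*2^{-n}L,\qquad c_n=t_n/R,\qquad f_{n+1}=(S(t_n)f_n-c_n)^+ .$$
By Proposition \ref{prop:half}, $[f_n]_1\le2^{-n}L$, so $f_n\to0$ in $L^1_{loc}$. By induction and \eqref{eq:contr} with $s=\infty$,
\begin{equation}\label{eq:chain}
S(t_0+\dots+t_{n-1})f_0\le c_0+\dots+c_{n-1}+f_n .
\end{equation}
Letting $n\to\infty$ and then $f_0\uparrow|f|$, we obtain
$$|S(2C_*L)f|\le S(2C_*L)|f|\le2C_*L/R .$$
If $R=\infty$, the solution has vanished. If $R<\infty$, it is bounded, and by Lemma \ref{lem:bounded} it reaches $f_\infty$ after an additional time $CL$. Hence $\Tex(f)\le CL$. Clearly also $R|f_\infty|\le L$.

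Now let $f\ge0$ and $t>\Tex(f)$. Let $B$ be a ball of radius $r<R$, and let $\eta$ be a cutoff with $\eta=1$ on $B$, support in $2B$ and $|\nabla\eta|\le2/r$. Then $\F(\eta)\le C\nu(B)/r$. In case (D) this uses the measure density condition and the Ahlfors regularity of $\partial\Omega$ to bound the boundary term. Since $\F$ is subadditive, every subgradient $h$ of $\F$ satisfies $\int h\eta\,d\nu\le\F(\eta)$. Hence, for $f_0\in\D$ with $f_0\le f$,
$$\int_Bf_0\,d\nu\le\int\eta\,S(t)f_0\,d\nu+t\F(\eta)\le C(f_\infty+t/r)\,\nu(B),$$
where we used $S(t)f_0\le S(t)f=f_\infty$. Letting $f_0\uparrow f$, we get $[f]_1\le C(t+Rf_\infty)$.
\end{proof}

\subsection{Sign-changing data}

In this subsection we consider the Dirichlet problem in the Euclidean unit disc $\Omega\subset\R^2$. Meyer's $G$-norm \cite{Meyer} is the norm dual to $\F$, namely
$$\|f\|_G=\inf\{\|Z\|_\infty:\ \dv Z=f\hbox{ in }\Omega\}.$$
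The argument for the lower bound above shows that $\|f\|_G\le\Tex(f)$ (see also \cite{BBCN}). Testing with cutoffs gives $[f]_1\le C\||f|\|_G$. So Theorem \ref{thm:tv} implies
$$\|f\|_G\le\Tex(f)\le C\,\||f|\|_G .$$
The absolute value cannot be removed. The reason is that a fine pattern of oscillations freezes the solution for a time $\varepsilon$, while it increases $\|f\|_G^2$ only by $O(\varepsilon^2)$.

\begin{lemma}\label{lem:lsc}
If $f_k\rightharpoonup f$ weakly$^*$ in $L^\infty(\Omega)$, then $\|f_k-f\|_G\to0$ and $\Tex(f)\le\liminf_k\Tex(f_k)$.
\end{lemma}

\begin{proof}
The gradient of the Newtonian potential of $(f_k-f)\chi_\Omega$ tends to zero uniformly in $\Omega$, which proves the first claim. For the second, we pass to a subsequence and assume that $\Tex(f_k)<t$ for all $k$.

We have $\int_0^\infty\F(S(s)f_k)\,ds\le\frac12\|f_k\|_2^2\le C$, where $C$ now depends on the sequence. So, given $a\in(0,1)$, there are $s_k\in[a^2,a]$ such that $v_k=S(s_k)f_k$ satisfies $s_k\F(v_k)\le C/|\log a|$. Moreover, $\|v_k-f\|_G\le s_k+\|f_k-f\|_G$. For $\varphi\in C_c^\infty(\Omega)$ we write
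$$\|v_k-\varphi\|_2^2\le\|v_k-f\|_G\,\F(v_k-\varphi)+\|f-\varphi\|_2\,\|v_k-\varphi\|_2 .$$
It follows that
$$\limsup_k\|v_k-\varphi\|_2^2\le C/|\log a|+2a\F(\varphi)+\|f-\varphi\|_2^2 .$$
Choosing first $\varphi$ and then $a$, we make $\limsup_k\|v_k-f\|_2$ arbitrarily small. Since $S(t)v_k=0$, \eqref{eq:contr} gives $S(t)f=0$.
\end{proof}

\begin{theorem}\label{thm:signed}
We have $\sup\{\Tex(f):\ f\in L^\infty(\Omega),\ \|f\|_G\le1\}=\infty$.
\end{theorem}

\begin{proof}
We claim that for $f\in L^\infty$ and $\varepsilon,\delta>0$ there is $\tilde f\in L^\infty$ with
\begin{equation}\label{eq:step}
\Tex(\tilde f)\ge\Tex(f)+\varepsilon-\delta,\qquad\|\tilde f\|_G^2\le\|f\|_G^2+16\varepsilon^2+\delta .
\end{equation}
Starting from $f=0$ and applying this $n$ times, with $\varepsilon=n^{-1/2}$ and $\delta=1/n$, we get a datum with extinction time at least $\sqrt n-1$ and $G$-norm at most $\sqrt{17}$. The theorem then follows by homogeneity.

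By dilation, mollification and Lemma \ref{lem:lsc}, it is enough to prove \eqref{eq:step} when $f=\dv Z$ with $Z\in C^\infty(\overline\Omega;\R^2)$, and with $\|Z\|_\infty$ in place of $\|f\|_G$. Let $\zeta>0$. By Vitali's theorem, there are finitely many disjoint closed squares $Q\subset\Omega$ whose union $H$ satisfies $|\Omega\setminus H|<\zeta$, such that on each $Q$ we have $|Z-Z_Q|\le\zeta$ for a constant vector $Z_Q$ parallel to a side of $Q$. Let $n_Q$ be a unit normal to that side.

Divide each $Q$ into $2k\times2k^2$ congruent rectangles, with their short sides parallel to $n_Q$. Let $P$ be one of them, let $\ell$ be the length of its short side, and let $h_Q$ be its Cheeger constant. The union $K_P$ of the discs of radius $1/h_Q$ contained in $P$ satisfies $\Per(K_P)=h_Q|K_P|$ (see \cite{KL}). We have $2\le h_Q\ell\le4$, and $|K_P|/|P|\to1$ as $k\to\infty$. Define
$$w_k=\sum_P\pm h_Q\,\chi_{K_P},$$
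where the signs alternate in each square as on a chessboard.

We show that $w_k=-\dv z$ with $|z|\le1$. In one rectangle $P$ of each square, $h_Q\int_{K_P}v\le\int_P|\nabla v|$ for all $v\in C_c^\infty(P)$, so such a field exists in $P$ by the Hahn--Banach theorem. We extend it to $Q$ by successive reflections which preserve the normal component and reverse the tangential one. Along a side of $Q$, the fluxes through consecutive rectangles cancel in pairs. Hence the flux through $\partial Q$ has a single-valued primitive $\phi$, which is $1$-Lipschitz with respect to arc length and satisfies $|\phi|\le1/k$. Since $Q$ is convex, $\phi$ is $1$-Lipschitz for the intrinsic distance of the exterior of $Q$. We extend it to the exterior with the same constant, and truncate it between $\pm(1/k-{\rm dist}(\cdot,Q))^+$. Its rotated gradient continues $z$ as a divergence-free field to a collar of width $1/k$. For large $k$ these collars are disjoint, and we put $z=0$ elsewhere.

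Let $v=\sum_Pv_P\chi_{K_P}$, with constants $v_P$ such that $vw_k\ge0$. Then
$$\int vw_k=\sum_P|v_P|\Per(K_P)\ge\F(v),$$
and since $\|w_k\|_G\le1$, we conclude that $w_k\in\partial\F(v)$. Now let $f_k=\sum_Pf(x_P)\chi_{K_P}$, where $x_P$ is the centre of $P$, and let $\tau_k=\|f\|_\infty/\min_Qh_Q\to0$. By the above,
$$S(t)(f_k+\varepsilon w_k)=f_k+(\varepsilon-t)w_k\qquad\hbox{for }0\le t\le\varepsilon-\tau_k .$$
The functions $f_k$ and $f_k+\tau_kw_k$ are bounded uniformly in $k$, and both converge weakly$^*$ to $f\chi_H$. By Lemma \ref{lem:lsc},
$$\liminf_k\Tex(f_k+\varepsilon w_k)\ge\varepsilon+\Tex(f\chi_H).$$
On the other hand, integrating in the direction $n_Q$, we can write $w_k=\dv Y$, where $Y$ vanishes outside $H$, is parallel to $n_Q$ in $Q$, and satisfies $|Y|\le h_Q\ell\le4$. As $n_Q\perp Z_Q$,
\begin{align*}
\limsup_k\|f_k+\varepsilon w_k\|_G&\le\|f\chi_H-f\|_G+\limsup_k\|Z+\varepsilon Y\|_\infty\\
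&\le\|f\chi_H-f\|_G+\zeta+\big((\|Z\|_\infty+\zeta)^2+16\varepsilon^2\big)^{1/2}.
\end{align*}
Finally, $f\chi_H\rightharpoonup f$ weakly$^*$ as $\zeta\to0$. By Lemma \ref{lem:lsc}, $\tilde f=f_k+\varepsilon w_k$ satisfies \eqref{eq:step} if $\zeta$ is small and $k$ is large.
\end{proof}

\section{The Singular $p$-Laplacian Flow}\label{sec:p}

In this section $1<p<2$, and we consider the cases (N) and (C).

\subsection{A potential estimate}

We need an elliptic estimate. In $\R^N$ it is a weak form of the Wolff potential bound of Kilpel\"ainen and Mal\'y \cite{KM}. In our setting it follows from Lemma \ref{lem:flux}.

\begin{lemma}\label{lem:elliptic}
Let $0\le v\in L^1\cap L^\infty$ and $h\in\partial\F(v)$, with $h^+\in L^1$. Then
$$v\le C\langle v\rangle+C(Ih^+)^q\qquad\hbox{a.e.\ in }\X .$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:test} with $g=T_{b,c}$ gives
\begin{equation}\label{eq:kato2}
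\frac1{c-b}\int\eta\,d\E(T_{b,c}v,\cdot)\le\int\eta h^+\,d\nu+\int_{\{v>b\}}|\nabla\eta||\nabla v|^{p-1}\,d\nu .
\end{equation}
If $h^+=0$, the choice $\eta\equiv1$ shows that $v$ is constant, and there is nothing to prove. Otherwise, let $x$ be a Lebesgue point of $v$, and take any $i_0$ with $\|h^+\|_1\le2\int_{B_{i_0}}h^+\,d\nu$. For $i\ge i_0$ we construct $a_i\ge0$ and $D_i>0$ such that, for $a_i\le b<c$,
\begin{equation}\label{eq:ind2}
\nu(\{v>a_i\}\cap2B_{i+1})\le\tfrac12\nu(2B_{i+1}),\qquad\E(T_{b,c}v,B_i)\le D_i\,(c-b).
\end{equation}
We start with $a_{i_0}=2\|v\|_1/\nu(2B_{i_0+1})$ and $D_{i_0}=\|h^+\|_1$.

Assume \eqref{eq:ind2} and let $B=2B_{i+1}$. By \eqref{eq:small}, applied to $T_{a_i,a_i+s}v$,
$$\nu(\{v>a_i+s\}\cap B)\le C_1r_i^pD_i\,s^{1-p}\qquad\hbox{for all }s>0 .$$
Define $\delta$ by $C_1r_i^pD_i\delta^{1-p}=\theta\nu(B)$, and put $a_{i+1}=a_i+2\delta$. If $\theta$ is small, the first condition in \eqref{eq:ind2} holds for $i+1$ by doubling. Lemma \ref{lem:flux} applies with $\gamma=p-1$. Together with \eqref{eq:kato2}, it gives the second condition with
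$$D_{i+1}=\int_{B_i}h^+\,d\nu+C\theta^\beta D_i .$$
For a fixed small $\theta$, the numbers $d_i=D_i/\nu(B_i)$ satisfy \eqref{eq:rec} with $h^+$ in place of $f$, and $d_{i_0}\le2A_{i_0}h^+$. Hence $\sum_{i\ge i_0}r_i^pd_i\le C\,Ih^+(x)$. Since $x$ is a Lebesgue point and $q>1$, we conclude from \eqref{eq:ind2} that
$$v(x)\le\lim_ia_i\le a_{i_0}+C\sum_{i\ge i_0}(r_i^pd_i)^q\le a_{i_0}+C(Ih^+(x))^q .$$
If $R<\infty$ we take $i_0=0$, and if $R=\infty$ we let $i_0\to-\infty$.
\end{proof}

\begin{theorem}\label{thm:potential}
There is a constant $C_0$ such that, for every datum $f\ge0$ and every $t>0$,
$$S(t)f\le C_0\langle f\rangle+\bigg(\frac{C_0\,If}t\bigg)^{\frac1{p-1}}\qquad\hbox{a.e.\ in }\X .$$
\end{theorem}

\begin{proof}
We may assume that $f\in\D$. Let $h(s)=-u'(s)$. By \eqref{eq:BC}, for a.e.\ $s\in[t/2,t]$ we have $h(s)^-\le Cu(s)/s\le Cu(t/2)/t$. Therefore
\begin{equation}\label{eq:hplus}
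\int_{t/2}^th(s)^+\,ds=u(t/2)-u(t)+\int_{t/2}^th(s)^-\,ds\le Cu(t/2).
\end{equation}
In particular $h(s)^+\in L^1$ for a.e.\ such $s$. Since $u(t)\le Cu(s)$ and $\langle u(s)\rangle\le\langle f\rangle$, Lemma \ref{lem:elliptic} gives
$$\big((u(t)-C\langle f\rangle)^+\big)^{p-1}\le C\,I(h(s)^+).$$
The right-hand side is linear in $h(s)^+$, so we can integrate in $s$. By \eqref{eq:hplus} and Corollary \ref{cor:mass},
\[t\,\big((u(t)-C\langle f\rangle)^+\big)^{p-1}\le C\,I(u(t/2))\le C\,If .\qedhere\]
\end{proof}

\subsection{The extinction time}

For the lower bound we adapt the flux estimate of DiBenedetto and Herrero \cite{DH}. We express it through a mean of $u$ of order less than one, so that the maximal theorem becomes available. Fix $\varepsilon\in(0,p-1)$ with $(1+\varepsilon)(p-1)\le1-\varepsilon$. Given a solution $u\ge0$, a time $t$ and a ball $B$, put
$$V=u(t)+\fint_0^tu(s)\,ds,\qquad m=\bigg(\fint_{4B}V^{1-\varepsilon}\,d\nu\bigg)^{\frac1{1-\varepsilon}},\qquad U=\big(M(V^{1-\varepsilon})\big)^{\frac1{1-\varepsilon}} .$$
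Then $m\le U$ on $B$, and $\|U\|_1\le C\|V\|_1$.

\begin{lemma}\label{lem:DH}
Let $f\in\D$, $u(s)=S(s)f$, and let $B$ have radius $r$. For $0<\theta\le1$,
\begin{equation}\label{eq:DH1}
\frac1r\int_0^t\!\!\fint_{2B}|\nabla u|^{p-1}\,d\nu\,ds\le C\theta^{1-p}\,\frac t{r^p}\,m^{p-1}+C\theta\,m^\varepsilon\fint_{4B}u(t)^{1-\varepsilon}\,d\nu .
\end{equation}
Moreover,
\begin{equation}\label{eq:DH2}
\fint_Bf\,d\nu\le C\,\frac t{r^p}\,m^{p-1}+C\fint_{4B}\big(u(t)+m^\varepsilon u(t)^{1-\varepsilon}\big)\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $m>0$. Let $w=u+a$ with $a>0$. We use Lemma \ref{lem:test} with $g(u)=-w^{-\varepsilon}$ and with the cutoff $\eta^p$, where $\eta=1$ on $2B$, $\eta$ is supported in $4B$, and $|\nabla\eta|\le1/r$. Young's inequality and integration in time give
$$\int_0^t\!\!\fint_{2B}w^{-1-\varepsilon}|\nabla u|^p\le C\fint_{4B}w(t)^{1-\varepsilon}+\frac C{r^p}\int_0^t\!\!\fint_{4B}w^{p-1-\varepsilon}.$$
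Again by Young's inequality,
$$r^{-1}|\nabla u|^{p-1}\le\theta m^\varepsilon\,w^{-1-\varepsilon}|\nabla u|^p+(\theta m^\varepsilon)^{1-p}\,r^{-p}\,w^{(1+\varepsilon)(p-1)} .$$
We combine the two estimates and let $a\to0$. Jensen's inequality gives $\int_0^t\fint_{4B}u^\alpha\le t\,m^\alpha$ for $0<\alpha\le1-\varepsilon$, and \eqref{eq:DH1} follows.

Next, Lemma \ref{lem:test} with $g\equiv\pm1$ shows that for every cutoff $\eta$ with bounded support
\begin{equation}\label{eq:move}
\bigg|\int\eta\,(f-u(t))\,d\nu\bigg|\le\int_0^t\!\!\int|\nabla\eta||\nabla u|^{p-1}\,d\nu\,ds .
\end{equation}
Taking $\eta=1$ on $B$, supported in $2B$, and using \eqref{eq:DH1} with $\theta=1$, we get \eqref{eq:DH2}.
\end{proof}

\begin{theorem}\label{thm:p}
Let $1<p<2$, in case {\rm (N)} or {\rm (C)}. Every datum $f$ satisfies $\Tex(f)\le C[f]_p^{2-p}$. If $f\ge0$, then
$$c\,[f]_p^{2-p}\le\Tex(f)+R^pf_\infty^{2-p}\le C\,[f]_p^{2-p} .$$
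In particular, a datum $f\ge0$ has a finite extinction time if and only if there is $L<\infty$ such that $\int_Ef\,d\nu\le L\capp(E)$ for all Borel sets $E$.
\end{theorem}

\begin{proof}
Let $[f]_p^{2-p}<\Theta<\infty$, and take $f_0\in\D$ with $f_0\le|f|$. By Lemma \ref{lem:MV}, there is $C_1$ such that the function $\Phi=(If_0/(C_1\Theta))^q$ satisfies
$$I\Phi\le If_0,\qquad\|\Phi\|_1\le\|f_0\|_1 .$$
With $C_0$ from Theorem \ref{thm:potential}, define
$$t_n=C_0C_1\Theta\,2^{-n+(n+1)(p-1)},\qquad c_n=C_0\langle f_n\rangle,\qquad f_{n+1}=(S(t_n)f_n-c_n)^+ .$$
If $If_n\le2^{-n}If_0$, then Theorem \ref{thm:potential} gives $f_{n+1}\le2^{-n-1}\Phi$, and hence $If_{n+1}\le2^{-n-1}If_0$. So these bounds hold for all $n$. Thus $\|f_n\|_1\le2^{-n}\|f_0\|_1$ and $\sum c_n\le2C_0\langle f_0\rangle$. Since $p<2$, the sum $t_*=\sum t_n$ is a finite multiple of $\Theta$. From \eqref{eq:chain} and Lemma \ref{lem:MV} we get
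$$S(t_*)f_0\le2C_0\langle f_0\rangle\le C(\Theta/R^p)^{\frac1{2-p}} .$$
Now let $f_0\uparrow|f|$. If $R=\infty$, the solution has vanished at time $t_*$; otherwise we apply Lemma \ref{lem:bounded}. In both cases $\Tex(f)+R^p|f_\infty|^{2-p}\le C\Theta$.

Conversely, let $f\ge0$, $t>\Tex(f)$ and $\tau=t+R^pf_\infty^{2-p}$. Let $E$ be a Borel set, take $f_0\in\D$ with $f_0\le f\chi_E$, and let $u(s)=S(s)f_0$. Since $u(t)\le f_\infty$, the last integrand in \eqref{eq:DH2} is at most
$$f_\infty^{2-p}\big(u(t)^{p-1}+m^\varepsilon u(t)^{p-1-\varepsilon}\big),$$
and so its mean is at most $2f_\infty^{2-p}m^{p-1}$. Hence, for every ball $B$ of radius $r\le5R$,
$$r^p\fint_Bf_0\,d\nu\le C\tau\,m^{p-1}\le C\tau\,U^{p-1}\qquad\hbox{on }B .$$
Moreover $\|U^{p-1}\|_q=\|U\|_1^{p-1}\le C\|f_0\|_1^{p-1}$. If $h\ge0$ and $Ih\ge1$ on $E$, Lemma \ref{lem:MW} gives
$$\|f_0\|_1\le\int f_0\,Ih\,d\nu\le C\tau\,\|f_0\|_1^{p-1}\|h\|_{q'} .$$
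Therefore $\|f_0\|_1\le C\tau^{q'}\capp(E)$. Letting $f_0\uparrow f\chi_E$, we obtain $[f]_p^{2-p}\le C\tau$.
\end{proof}

\subsection{Measures as initial data}

In this subsection $\X$ is compact and we consider the Neumann problem.

\begin{definition}{\rm
A finite Borel measure $\mu\ge0$ is an {\it initial trace} if there is $u:(0,\infty)\to L^1(\X,\nu)$ such that $u\ge0$, $u(t+s)=S(t)u(s)$ for all $s,t>0$, and $u(t)\nu\rightharpoonup\mu$ weakly$^*$ as $t\to0$.}
\end{definition}

\begin{theorem}\label{thm:trace}
Let $1<p<2$. A finite Borel measure $\mu\ge0$ is an initial trace if and only if $\mu(E)=0$ for every Borel set $E$ with $\capp(E)=0$.
\end{theorem}

\begin{proof}
{\it Necessity.} By \eqref{eq:contr}, inequality \eqref{eq:DH2} extends to nonnegative data in $L^1$. We apply it with $t=1$ to the datum $u(s)$, and let $s\to0$. The mass of $u$ is constant in time, so $V=u(1)+\int_0^1u\,ds\in L^1$. Since $m\le\fint_{4B}V\,d\nu$, we find that for every open ball $B$ of radius $r$
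\begin{equation}\label{eq:tr}
\mu(B)\le C\int_{4B}V\,d\nu+Cr^{-p}\,\nu(B)\,\inf_BU^{p-1} .
\end{equation}
Suppose that $\capp(E)=0$ and $\mu(E)>0$. As $\int Ih\,d\nu\le CR^p\|h\|_1$, we have $\nu(E)=0$. Applying the covering lemma inside open neighbourhoods of $E$ on which $V$ has small integral, we see that
$$\lim_{r\to0}\ \frac1{\mu(B(y,5r))}\int_{B(y,r)}V\,d\nu=0\qquad\hbox{for $\mu$-a.e.\ }y\in E .$$
So, given $\delta>0$, there are $\rho\in(0,R/4)$ and a Borel set $G\subset E$ with $\mu(G)>0$, such that $\int_{4B}V\,d\nu\le\delta\mu(20B)$ for all balls $B$ with centre in $G$ and radius at most $\rho$.

Let $W(x)$ be the supremum of $r^p\mu(B)/\nu(B)$ over the balls $B\ni x$ with centre in $G$ and radius $r\le5R$. It is finite a.e., by the weak type estimate for $M\mu$. We use \eqref{eq:tr} for $r\le\rho$ and a trivial bound for $r>\rho$, to get
$$W\le C\delta\,W+CU^{p-1}+C',$$
where $C'$ depends on $\rho$ and $\mu(\X)$. If $\delta$ is small, it follows that $W\in L^q$. By Lemma \ref{lem:MW}, applied to the restriction of $\mu$ to $G$, we have $\mu(G)\le C\|W\|_q\capp(G)^{1/q'}=0$. This is a contradiction.

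{\it Sufficiency.} We first show that for each $\delta>0$ there is a measure $\mu'$ with
\begin{equation}\label{eq:FP}
0\le\mu'\le\mu,\qquad(\mu-\mu')(\X)<\delta,\qquad I\mu'\in L^q .
\end{equation}
The argument is that of Feyel and de la Pradelle (see \cite{BP}). By exhaustion, it is enough to find, for every nonzero $\mu$ vanishing on the sets of zero capacity, a nonzero $\mu'\le\mu$ with $I\mu'\in L^q$.

For $h\in L^{q'}$, the set $\{I|h|=\infty\}$ has zero capacity. So $\Psi(h)=\int(Ih)^+\,d\mu$ is a well defined sublinear functional from $L^{q'}$ to $[0,\infty]$. If $\sum\|h_n-h\|_{q'}<\infty$, then $\sum I|h_n-h|<\infty$ $\mu$-a.e. By Fatou's lemma, $\Psi$ is therefore lower semicontinuous. Since $\Psi(1)>0$, there is a continuous linear functional $\ell\le\Psi$ with $\ell(1)>0$. For bounded $h$, the number $\ell(h)$ depends only on $Ih\in L^1(\mu)$. We extend this functional to $L^1(\mu)$ by the Hahn--Banach theorem, under the majorant $v\mapsto\int v^+d\mu$. This gives a density $0\le\varphi\le1$ with $\ell(h)=\int\varphi\,Ih\,d\mu$ for all bounded $h$. By \eqref{eq:I}, $\mu'=\varphi\mu$ is as required.

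Now define
$$f_k(x)=\int\frac{\chi_{B(y,r_k)}(x)}{\nu(B(y,r_k))}\,d\mu(y),\qquad u_k(t)=S(t)f_k,$$
and define $f_k'$ in the same way from $\mu'$. These functions are bounded, $f_k\nu\rightharpoonup\mu$, and $\|f_k-f_k'\|_1<\delta$. By doubling,
$$A_jf_k'(x)\le C\,\frac{\mu'(B(x,2r))}{\nu(B(x,2r))},\qquad r=\max\{r_j,r_k\},$$
and so $If_k'\le C\,I\mu'$. By Theorem \ref{thm:potential} and \eqref{eq:FP}, for each $t>0$ the functions $S(s)f_k'$, $s\ge t/2$, have a common integrable majorant. Since $\delta$ is arbitrary, \eqref{eq:contr} shows that the family $\{u_k(s):k\ge0,\ s\ge t/2\}$ is uniformly integrable.

By \eqref{eq:kato} with $\eta\equiv1$, we have $\int_0^\infty\E(T_{0,n}u_k(s),\X)\,ds\le n\mu(\X)$. Hence there are $s_k\in[t/2,t]$ such that
$$\sup_k\ \sum_{n\ge1}n^{-3}\,\E(T_{0,n}u_k(s_k),\X)<\infty .$$
By the Rellich theorem and uniform integrability, the sequence $u_k(s_k)$ is precompact in $L^1$. Then so is $u_k(t)=S(t-s_k)u_k(s_k)$. By a diagonal argument and \eqref{eq:contr}, a subsequence of $u_k(t)$ converges in $L^1$ for all $t>0$, and the limit satisfies $u(t+s)=S(t)u(s)$.

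Finally, we use \eqref{eq:move} and \eqref{eq:DH1} with $B=\X$ and $\theta=t^{1/p}$, where $t\le1$. For every Lipschitz function $\eta$ we get
$$\bigg|\int\eta\,(f_k-u_k(t))\,d\nu\bigg|\le C'\,t^{1/p},$$
with $C'$ independent of $k$ and $t$. Letting $k\to\infty$ and then $t\to0$, we conclude that $u(t)\nu\rightharpoonup\mu$.
\end{proof}

We end by comparing these results with the classical ones.

\begin{remark}{\rm
In $\R^N$, $N\ge2$, the capacity $\capp$ vanishes identically if $\frac p{2-p}\ge N$, that is, if $p\ge\frac{2N}{N+1}$. Then, by Theorem \ref{thm:p}, no nontrivial nonnegative datum is extinguished. For smaller $p$, the Hardy--Littlewood--Sobolev inequality gives $\capp(E)\ge c|E|^{1-1/s}$ with $s=N(2-p)/p$, and we recover the sufficient condition $f\in L^{s,\infty}$ of \cite{Vaz}. In a bounded Lipschitz domain, points have positive capacity exactly when $p>\frac{2N}{N+1}$. In that range Theorem \ref{thm:trace} admits all finite nonnegative measures, in agreement with \cite{DH}.

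Three questions are not addressed here: the uniqueness of the solution in Theorem \ref{thm:trace}, a necessary and sufficient condition for sign-changing data, and the Dirichlet problem for $p>1$.}
\end{remark}

\end{document}
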